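\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}

\begin{document}
\title{\bf\large Critical diffusion rates for sinking phytoplankton in a water column}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a phytoplankton species that depends on light, sinks at a constant velocity, and is mixed by turbulent diffusion. It is known that such a species can have two critical diffusion rates, at which persistence gives way to extinction or conversely. We show that it never has more than three, whatever the increasing growth law, the depth and the sinking velocity, and that three do occur for every growth law. In a column deeper than Sverdrup's critical depth, the diffusion rates that allow persistence form a single bounded interval or the empty set. This proves the turbulence window picture of Huisman, Array\'as, Ebert and Sommeijer. The results follow from a sharp bound on the level sets of an associated principal eigenvalue. We also show that a nonempty window in such a column contains a diffusion rate that no other rate can invade.
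\end{abstract}

\section{Introduction}

Phytoplankton need light, but many species are denser than water and sink away from it. Turbulence acts on them in two opposite ways. It returns sinking cells to the surface, and it carries cells from the surface into the dark. The question of which levels of turbulence sustain a population goes back to Riley, Stommel and Bumpus \cite{RSB} and to Sverdrup \cite{Sv}, and it has been studied by many authors \cite{DM,Eb,HL,Hu,IT,PZ,SO}.

The standard model for a nutrient-rich water column is
\begin{equation}\label{model}
\begin{cases}
P_t=DP_{xx}-vP_x+[g(I(x,t))-d]P,&0<x<L,\ t>0,\\
vP-DP_x=0,&x=0,\ t>0,\\
vP-DP_x=\beta vP,&x=L,\ t>0,\\
I(x,t)=I_0\exp\left(-k_0x-k_1\int_0^xP(z,t)\,dz\right).
\end{cases}
\end{equation}
Here $P$ is the population density at depth $x$, $D$ is the turbulent diffusion rate, $v$ is the sinking velocity, and $d$ is the death rate. The light intensity $I$ is attenuated by the water and by the population, and $g(I)$ is the reproduction rate. We assume
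\begin{itemize}
\item[\textbf{H}1.] The constants $D,v,d,L,I_0,k_0,k_1$ are positive, $g\in C^1([0,\infty))$, $g(0)=0$, and $g'>0$.
\end{itemize}
As in the river models of \cite{LL}, the parameter $\beta\in[0,\infty]$ measures the loss through the lower boundary. There are three situations.
\begin{enumerate}
\item[(a)] \textbf{Closed bottom}, $\beta=0$. No cells leave the column. This is the classical case.
\item[(b)] \textbf{Leaky bottom}, $0<\beta<1$. Cells leave more slowly than they sink.
\item[(c)] \textbf{Open bottom}, $1\le\beta\le\infty$. Cells sink out freely if $\beta=1$, and the bottom is lethal if $\beta=\infty$, in which case the condition reads $P(L,t)=0$.
\end{enumerate}

Let $\la(D;m)$ be the principal eigenvalue of
\begin{equation}\label{eigen}
\begin{cases}
D\phi''-v\phi'+m(x)\phi=\la\phi,\qquad 0<x<L,\\
v\phi(0)-D\phi'(0)=0,\qquad v\phi(L)-D\phi'(L)=\beta v\phi(L),
\end{cases}
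\end{equation}
and put $m_0(x)=g(I_0e^{-k_0x})$. A small population grows at the rate $\la(D;m_0)-d$. We say that the species \emph{persists} if this rate is positive, and we call $D$ a \emph{critical diffusion rate} if it is zero. In case (a) this threshold governs the existence of a positive steady state \cite{HL} and the global dynamics \cite{DM}.

Huisman, Array\'as, Ebert and Sommeijer \cite{Hu} found that a sinking species in deep water persists in a \emph{turbulence window}, between a minimal and a maximal diffusion rate. Their evidence came from computation and from special growth laws, which were analyzed in \cite{Eb}. Hsu and Lou \cite{HL} treated general $g$ in case (a). They proved that $\la(D;m_0)$ is strictly decreasing in $v$ and $L$. For buoyant species it is also strictly decreasing in $D$, so that there is at most one critical diffusion rate. For sinking species they showed that there may be two. Their results leave open how many there can be, and in particular whether the persistence set in deep water really is one window. As far as we know, no upper bound on this number has been proved for general growth laws.

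The same eigenvalue problem describes a population in a river. When $m$ is constant it can be solved explicitly. In this way Speirs and Gurney \cite{SG} obtained a single window for $\beta=\infty$, and Hao, Lam and Lou \cite{HLL} determined how the critical length depends on $D$ for general $\beta$; see the survey \cite{LLL}. These calculations are not available for a general decreasing $m$.

Competition between phenotypes that differ only in $D$ was studied by Jiang, Lam, Lou and Wang \cite{JLLW}. They showed that the slower diffuser wins if the species are buoyant, and that the faster one wins if they sink fast enough. These two results do not say which rate is selected at moderate sinking velocities.

We answer the counting question completely. For every continuous nonincreasing $m$, nonconstant in case (a), the equation $\la(D;m)=d$ has at most three solutions $D$ in cases (a) and (b), and at most two in case (c), counted with multiplicity (Theorem \ref{main}). It follows that the persistence set in a closed column deeper than Sverdrup's critical depth is a single window or is empty (Corollary \ref{window}). In a shallower column it can be a window followed by a half-line, so that the population is lost and then regained as the turbulence increases. This happens for every growth law and every $\beta<1$, with suitable $L$, $v$ and $d$ (Proposition \ref{three}). The monotonicity of $m$ is essential, since a profile with one interior peak can have arbitrarily many windows (Proposition \ref{peak}).

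Light decreases with depth whatever population is present, so the bound also applies to the environment created by a resident. We use this to show that at most three phenotypes coexist at a steady state, that an uninvadable community exists and has at most two members, and that a nonempty window in a deep column contains a rate that resists every other rate.

The proof rests on the ratio of the density to the flux, which satisfies a Riccati equation. We take three successive divided differences of this ratio with respect to $1/D$, and show that each of them removes a sign change. The scheme is that of the classical proof of Descartes' rule of signs by Rolle's theorem \cite{Ka}. The new point is an inequality, Lemma \ref{key}, which controls the nonlinear terms.

Section 2 collects basic facts about \eqref{eigen} and about divided differences. Section 3 contains the bound and the description of the persistence set, and Section 4 treats competing phenotypes. In Section 5 we give the examples that show sharpness, and we mention some remaining questions.

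\section{Preliminaries}

We fix $v,L>0$ and $\beta\in[0,\infty]$, and we write $\la(D)$ for $\la(D;m)$ when $m$ is understood. The substitution $\phi=e^{vx/(2D)}\Psi$ turns \eqref{eigen} into a regular Sturm--Liouville problem, which gives the following standard facts (see e.g.\ \cite{CC}). The last of them follows from the simplicity of the eigenvalue and the implicit function theorem.

\begin{lemma}\label{basic}
Let $m\in C([0,L])$. The eigenvalue $\la(D;m)$ is simple, and it is the only one with an eigenfunction $\phi$ that is positive on $(0,L)$. One has $\phi(0)>0$. Also $\phi(L)>0$ if $\beta<\infty$, and $\phi'(L)<0$ if $\beta=\infty$. Moreover,
\begin{equation}\label{var}
\la(D;m)=\max\left\{\int_0^L\Big[m\Psi^2-D\Big(\Psi'-\frac{v\Psi}{2D}\Big)^2\Big]dx-\beta v\Psi(L)^2\right\}
\end{equation}
over $\Psi\in H^1(0,L)$ with $\int_0^L\Psi^2dx=1$. For $\beta=\infty$ one requires $\Psi(L)=0$ and omits the last term. In particular $\la$ is strictly increasing in $m$. With the normalization $\int_0^L\phi\,dx=1$, the map $(D,m)\mapsto(\la,\phi)\in\R\times C^2([0,L])$ is real analytic.
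\end{lemma}

Our hypothesis on $m$ is the following. It holds for $m_0$.
\begin{itemize}
\item[\textbf{H}2.] The function $m\in C([0,L])$ is nonincreasing, and it is nonconstant if $\beta=0$.
\end{itemize}
We define
\[
\la_0(m)=\begin{cases}m(L),&\beta=0,\\-\infty,&\beta>0,\end{cases}
\qquad\qquad
\la_\infty(m)=\frac1L\left(\int_0^Lm\,dx-\beta v\right),
\]
with $\la_\infty=-\infty$ if $\beta=\infty$. The next lemma identifies these numbers as limits. In case (a) the limits are known from \cite{HL}.

\begin{lemma}\label{limits}
Suppose that \textbf{H}2 holds. Then the following statements hold:
\begin{enumerate}
\item[\rm(i)] $\la(D)>\la_0$ for all $D>0$, and $\la(D)\to\la_0$ as $D\to0$.
\item[\rm(ii)] $\la(D)\to\la_\infty$ as $D\to\infty$.
\item[\rm(iii)] If $\beta<\infty$, then $\la(D)=\la_\infty+c_1D^{-1}+c_2D^{-2}+O(D^{-3})$ as $D\to\infty$, where
\begin{gather*}
Y(x)=\int_0^x(m-\la_\infty)\,dz,\qquad c_1=\frac1L\int_0^LY(Y-v)\,dx,\\
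Z(x)=\int_0^x[Y(Y-v)-c_1]\,dz,\qquad c_2=\frac1L\int_0^L(2Y-v)Z\,dx.
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\beta=0$, a multiple of $e^{vx/(2D)}$ in \eqref{var} gives $\la(D)>m(L)$. Now let $w\in C^1([0,L])$ satisfy $w(0)\ge0$ and $w(L)\le\beta v$. We apply the inequality $DX^2\ge-2w\Psi X-w^2\Psi^2/D$ to $X=\Psi'-v\Psi/(2D)$ in \eqref{var} and integrate by parts. This gives
\[
\la(D)\le\max_{[0,L]}\left\{m-w'-\frac{w(v-w)}{D}\right\}.
\]
If $\beta>0$, the constant $w=v\min\{\beta,1/2\}$ shows that $\la(D)\to-\infty$ as $D\to0$. If $\beta=0$, the choice $w=\epsilon(L-x)$ with $0<\epsilon<v/(2L)$ gives $\limsup_{D\to0}\la(D)\le m(L)+\epsilon$.

(iii) Consider the initial value problem
\[
y'=m-\la+\tau y(y-v),\qquad y(0)=0.
\]
At $\tau=0$ we have $y(L)=\int_0^Lm\,dx-\la L$. By the implicit function theorem, the equation $y(L)=\beta v$ defines an analytic function $\la$ of $\tau$ near $0$, with value $\la_\infty$ at $\tau=0$. For $\tau=1/D>0$, the function $\phi=\exp(\tau\int_0^x(v-y)\,dz)$ is a positive solution of \eqref{eigen}, so this $\la$ equals $\la(D)$. Inserting $y=Y+\tau Z+O(\tau^2)$ and integrating the terms of order $\tau$ and $\tau^2$ over $(0,L)$, we obtain $c_1$ and $c_2$.

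(ii) For $\beta<\infty$ this follows from (iii). By \eqref{var}, the eigenvalue for $\beta=\infty$ is at most the one for any finite $\beta$, so it tends to $-\infty$.
\end{proof}

For a smooth function $f$ and nodes $s_1\le\dots\le s_n$, which may be repeated, $f[s_i,\dots,s_j]$ denotes the divided difference of order $j-i$. We use three of its properties \cite{dB}. Its modulus is at most the maximum of $|f^{(j-i)}|$ on $[s_i,s_j]$. It is zero if $f$ vanishes at each node to an order at least the number of repetitions of that node. Finally, it obeys the Leibniz rule
\begin{equation}\label{leibniz}
(fh)[s_i,\dots,s_j]=\sum_{k=i}^jf[s_i,\dots,s_k]\,h[s_k,\dots,s_j].
\end{equation}

\section{Critical diffusion rates of a single species}

In Subsections 3.1 and 3.2, $m$ is any function satisfying \textbf{H}2 and $d$ is any real number.

\subsection{The flux and a Riccati equation}

Let $\phi$ be the normalized principal eigenfunction, and let $J=v\phi-D\phi'$ be its downward flux. Then
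\begin{equation}\label{flux}
J'=(m-\la)\phi,\qquad J(0)=0.
\end{equation}
By Lemma \ref{basic}, $J(L)=0$ if $\beta=0$, and $J(L)>0$ if $\beta>0$.

\begin{lemma}\label{shape}
Suppose that \textbf{H}2 holds, and let $D>0$. Then the following statements hold:
\begin{enumerate}
\item[\rm(i)] $J>0$ on $(0,L)$ and $J'(0)>0$. If $\beta=0$, then $J'(L)<0$.
\item[\rm(ii)] The set $\{x\in[0,L]:\phi'(x)\le0\}$ is a closed interval, possibly empty. It does not contain $0$, and it contains $L$ if and only if $\beta\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\la\ge m(0)$, then $J$ is nonincreasing. Since $J(L)\ge0$, we get $J\equiv0$, so that $\beta=0$ and $m\equiv\la$. This is excluded by \textbf{H}2, and hence $J'(0)>0$. If $\beta=0$, then $\la>m(L)$ by Lemma \ref{limits}, so $J'(L)<0$. In all cases $J$ is positive at interior points near either end. By \eqref{flux}, $J$ is first nondecreasing and then nonincreasing. Therefore it is positive on $(0,L)$.

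(ii) We have $D(e^{-vx/D}\phi')'=-e^{-vx/D}(m-\la)\phi$. Thus $e^{-vx/D}\phi'$ is first nonincreasing and then nondecreasing, and its sublevel sets are intervals. The boundary conditions give $D\phi'(0)=v\phi(0)>0$ and, for finite $\beta$, $D\phi'(L)=(1-\beta)v\phi(L)$. For $\beta=\infty$ we have $\phi'(L)<0$.
\end{proof}

We now use $s=v/D$ as the parameter, and set
\[
a(x,s)=\frac{v\phi(x)}{J(x)}>0\quad(0<x<L),\qquad \mu(x)=\frac{m(x)-d}{v},\qquad e(s)=\frac{\la(v/s)-d}{v}.
\]
The function $\mu$ is nonincreasing. Since $a-1=D\phi'/J$, a direct computation with \eqref{flux} gives
\begin{equation}\label{riccati}
a'=s(a-1)-\mu a^2+e(s)a^2,
\end{equation}
where the prime always denotes $\partial/\partial x$.

We call $s_1\le\dots\le s_n$ \emph{admissible nodes} if each of them is a zero of $e$, and no value is repeated more often than its multiplicity as a zero. For such nodes we write $\phi_i,J_i,a_i$ for $\phi,J,a$ at $s=s_i$. For $i<j$ we put
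\[
A_{ij}(x)=a(x,\cdot)[s_i,\dots,s_j],\qquad V_{ij}=J_iJ_je^{-s_ix},\qquad W_{ij}=J_iJ_je^{-(s_i+s_j)x/2}.
\]
The weights $V_{ij}$ and $W_{ij}$ are positive on $(0,L)$. Any block of consecutive admissible nodes is again admissible, so each statement below remains true when all indices are shifted.

\begin{lemma}\label{ident}
Suppose that \textbf{H}2 holds and the nodes are admissible. For $i<j$, the functions $V_{ij}A_{ij}$ and $W_{ij}A_{ij}$ tend to zero at both ends of $(0,L)$. Whenever the nodes involved exist, we have
\begin{align}
(V_{12}A_{12})'&=V_{12}\,(a_2-1),\label{id1}\\
(W_{12}A_{12})'&=W_{12}\left(\tfrac12(a_1+a_2)-1\right),\label{id1s}\\
(V_{13}A_{13})'&=V_{13}\,A_{23}\,(1-\mu A_{12}),\label{id2}\\
(W_{14}A_{14})'&=W_{14}\left[A_{24}\left(\tfrac12-\mu A_{12}\right)+A_{13}\left(\tfrac12-\mu A_{34}\right)\right].\label{id3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{flux}, $J(x)/x$ is the mean of $(m-\la)\phi$ over $(0,x)$. It is therefore analytic in $s$ with values in $C([0,L/2])$, and it is positive on $[0,L/2]$ by Lemma \ref{shape}. Hence every $s$-derivative of $a$ is $O(1/x)$ as $x\to0$, locally uniformly in $s$. So $A_{ij}=O(1/x)$, while $J_iJ_j=O(x^2)$. If $\beta=0$, the same argument applies at $x=L$. If $\beta>0$, then $a$ is analytic in $s$ with values in $C([L/2,L])$. Since $a(L,s)=1/\beta$ for all $s$, with $1/\infty=0$, we have $A_{ij}(L)=0$. This proves the first assertion.

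We now take the divided difference of \eqref{riccati} at $s_i,\dots,s_j$. The term $e(s)a^2$ contributes nothing, because the nodes are admissible. Let $B_{ij}$ be the divided differences of $a-1$, so that $B_{ii}=a_i-1$ and $B_{ij}=A_{ij}$ for $i<j$. Applying \eqref{leibniz} to $s(a-1)$ with the factors in either order, we get
\[
\big(s(a-1)\big)[s_i,\dots,s_j]=s_iA_{ij}+B_{i+1,j}=s_jA_{ij}+B_{i,j-1}.
\]
Applying it to $a^2$, we get
\[
(a^2)[s_i,\dots,s_j]=(a_i+a_j)A_{ij}+\sum_{i<k<j}A_{ik}A_{kj}.
\]
Also $J_i'=\mu a_iJ_i$ by \eqref{flux}. It follows that
\begin{align*}
(V_{ij}A_{ij})'&=V_{ij}\Big[B_{i+1,j}-\mu\sum_{i<k<j}A_{ik}A_{kj}\Big],\\
(W_{ij}A_{ij})'&=W_{ij}\Big[\tfrac12(B_{i+1,j}+B_{i,j-1})-\mu\sum_{i<k<j}A_{ik}A_{kj}\Big].
\end{align*}
The identities \eqref{id1}--\eqref{id3} are special cases.
\end{proof}

\subsection{The number of solutions of $\la(D)=d$}

The next inequality fixes the signs of the factors in \eqref{id2} and \eqref{id3}. Its constant is exactly the one that \eqref{id3} requires.

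\begin{lemma}\label{key}
Suppose that \textbf{H}2 holds, and let $s_1\le s_2$ be admissible. Then
\[
\mu(x)A_{12}(x)\le\tfrac12\qquad\text{for all }x\in(0,L).
\]
\end{lemma}

\begin{proof}
Write $A=A_{12}$, $W=W_{12}$, $\sigma=(s_1+s_2)/2$ and $\bar a=(a_1+a_2)/2>0$. Then $W'=(2\mu\bar a-\sigma)W$. For a constant $h$, let $H=W(h-A)$. By Lemma \ref{ident},
\begin{equation}\label{barrier}
H'=W\big[(2\mu h-1)\bar a+1-\sigma h\big],\qquad H(0^+)=0,\qquad H(L^-)=hW(L),
\end{equation}
where $W(L)\ge0$. We fix $x_0\in(0,L)$ and choose $h$ according to the value of $\mu(x_0)$.

\emph{Case 1: $\mu(x_0)\ge\sigma/2$.} Take $h=1/(2\mu(x_0))$, so that $\sigma h\le1$. On $(0,x_0)$ we have $\mu\ge\mu(x_0)$ and hence $2\mu h\ge1$. Thus $H'\ge0$ there, and $H(x_0)\ge0$. This means $A(x_0)\le h$, which is the claim.

\emph{Case 2: $0\le\mu(x_0)<\sigma/2$.} Take $h=1/\sigma$. On $(x_0,L)$ we have $2\mu h<1$, so $H'\le0$ there and $H(x_0)\ge hW(L)\ge0$. Hence $A(x_0)\le1/\sigma$, and $\mu(x_0)A(x_0)\le\mu(x_0)/\sigma<1/2$.

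\emph{Case 3: $\mu(x_0)<0$.} Take $h=1/(2\mu(x_0))<0$. On $(x_0,L)$ we have $\mu\le\mu(x_0)<0$ and hence $2\mu h\ge1$. Also $1-\sigma h>0$. Thus $H'\ge0$ there, and $H(x_0)\le hW(L)\le0$. So $A(x_0)\ge h$, and multiplying by $\mu(x_0)<0$ gives the claim.
\end{proof}

By Lemma \ref{shape}, $a-1$ changes sign at most twice. We next show that its first divided difference changes sign at most once.

\begin{lemma}\label{first}
Suppose that \textbf{H}2 holds, and let $s_1\le s_2$ be admissible. Then $A_{12}>0$ near $x=0$, and the following statements hold:
\begin{enumerate}
\item[\rm(i)] If $\beta\ge1$, then $A_{12}\ge0$ on $(0,L)$.
\item[\rm(ii)] If $\beta<1$, then $A_{12}<0$ near $x=L$, and there is $\xi\in(0,L)$ such that $A_{12}\ge0$ on $(0,\xi]$ and $A_{12}\le0$ on $[\xi,L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $U=V_{12}A_{12}$ vanishes at both ends, and by \eqref{id1} its derivative has the sign of $\phi_2'$. So the interval in Lemma \ref{shape}(ii) is not empty. Call it $[p,q]$, where $0<p\le q\le L$. Then $U$ is strictly increasing on $[0,p]$, nonincreasing on $[p,q]$, and strictly increasing on $[q,L]$. In particular $U>0$ on $(0,p]$.

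If $\beta\ge1$, then $q=L$, and $U(L)=0$ gives $U\ge0$. If $\beta<1$, then $q<L$ and $U<0$ on $[q,L)$. In this case we take for $\xi$ a zero of $U$ in $(p,q)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Suppose that \textbf{H}2 holds, and let $d\in\R$. Counted with multiplicity, the function $D\mapsto\la(D;m)-d$ has at most three zeros in $(0,\infty)$ if $0\le\beta<1$, and at most two if $1\le\beta\le\infty$.
\end{theorem}

\begin{proof}
The change of variable $s=v/D$ preserves multiplicities, so it suffices to bound the number of admissible nodes.

Let $s_1\le s_2\le s_3$ be admissible. By Lemma \ref{key}, $1-\mu A_{12}\ge1/2$. Hence by \eqref{id2} the derivative of $V_{13}A_{13}$ has the same sign as $A_{23}$, while $V_{13}A_{13}$ vanishes at both ends.

If $\beta\ge1$, Lemma \ref{first} shows that this derivative is nonnegative and not identically zero, which is impossible. So there are at most two admissible nodes.

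If $\beta<1$, Lemma \ref{first} shows that $V_{13}A_{13}$ is first nondecreasing and then nonincreasing, and strictly so near the two ends. Therefore
\begin{equation}\label{second}
A_{13}>0\quad\text{on }(0,L).
\end{equation}
Suppose now that $s_1\le\dots\le s_4$ are admissible. By \eqref{second} and its shifted version, $A_{13}>0$ and $A_{24}>0$. By Lemma \ref{key}, both $\frac12-\mu A_{12}$ and $\frac12-\mu A_{34}$ are nonnegative. Hence the right side of \eqref{id3} is nonnegative. It is continuous, and it is positive at the point $\xi$ of Lemma \ref{first}, where $A_{12}=0$. Its integral over $(0,L)$ is therefore positive. But the integral of the left side is zero by Lemma \ref{ident}. This contradiction completes the proof.
\end{proof}

\subsection{The persistence set}

Let $\cP=\{D>0:\la(D;m)>d\}$. If $d\le\la_0$, then $\cP=(0,\infty)$ by Lemma \ref{limits}. The remaining cases are described by the next result.

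\begin{theorem}\label{sets}
Suppose that \textbf{H}2 holds and $d>\la_0$. Then the following statements hold:
\begin{enumerate}
\item[\rm(i)] If $d>\la_\infty$, then $\la-d$ has no zeros or two zeros, counted with multiplicity. The set $\cP$ is empty or is an interval $(D_1,D_2)$ with $0<D_1<D_2<\infty$.
\item[\rm(ii)] If $d=\la_\infty$, then $\cP$ is an interval, possibly empty or unbounded.
\item[\rm(iii)] If $d<\la_\infty$, then $\cP=(D_1,\infty)$ with $D_1>0$, or $\cP=(D_1,D_2)\cup(D_3,\infty)$ with $0<D_1<D_2\le D_3$. The second alternative requires $\beta<1$.
\item[\rm(iv)] Suppose that $\la(D^*)=d$ and $\partial_D\la(D^*)=0$. If $\beta\ge1$ or $d>\la_\infty$, then $\partial_D^2\la(D^*)<0$ and $\la(D)<d$ for all $D\ne D^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{limits}, $\la(D)<d$ for small $D$. Hence the number of zeros of $\la-d$, counted with multiplicity, is even if $d>\la_\infty$ and odd if $d<\la_\infty$. Theorem \ref{main} now gives (i) and (iii).

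In (ii), $\cP$ is the union of the sets $\{\la>d'\}$ over $d'>d$. These are nested intervals by (i), so their union is an interval.

In (iv) there are at most two zeros, and $D^*$ already counts twice. So it is the only zero and it is exactly double. Thus $\la-d$ does not change sign, and it is negative for small $D$.
\end{proof}

We return to \eqref{model} with a closed bottom. If $d\ge g(I_0)$, the species never persists. For $d<g(I_0)$, the \emph{compensation depth} $L_C$ and Sverdrup's \emph{critical depth} $L_S>L_C$ are defined by
\[
m_0(L_C)=d,\qquad \frac1{L_S}\int_0^{L_S}m_0\,dx=d.
\]
Both exist and are unique, since $m_0$ decreases strictly to zero. The inequalities $d>\la_0(m_0)$ and $d>\la_\infty(m_0)$ are equivalent to $L>L_C$ and $L>L_S$, respectively. Theorem \ref{sets} therefore has the following consequence.

\begin{corollary}\label{window}
Suppose that \textbf{H}1 holds, $\beta=0$ and $d<g(I_0)$. Then \eqref{model} has at most three critical diffusion rates, and the set of diffusion rates at which the species persists is:
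\begin{enumerate}
\item[\rm(i)] $(0,\infty)$, if $L\le L_C$;
\item[\rm(ii)] $(D_1,\infty)$ or $(D_1,D_2)\cup(D_3,\infty)$, with $D_1>0$, if $L_C<L<L_S$;
\item[\rm(iii)] an interval, possibly empty, if $L=L_S$;
\item[\rm(iv)] empty, or a single window $(D_1,D_2)$ with $0<D_1<D_2<\infty$, if $L>L_S$.
\end{enumerate}
\end{corollary}

\begin{remark}
Part (iv) is the turbulence window of \cite{Hu}, now for every increasing growth law. It also shows that when $L>L_S$, two critical rates of the kind found in \cite{HL} are the only ones.
\end{remark}

\begin{remark}
In case (c), Theorem \ref{sets}(iv) says that $\la$ is either strictly increasing in $D$, or increases strictly to a single maximum and then decreases strictly. Taking $d=0$ and $m=r$, we obtain the persistence set of a river population with any continuous nonincreasing growth rate $r(x)$. In particular, the single window of \cite{SG} for a lethal outlet does not depend on $r$ being constant.
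\end{remark}

\section{Invasion analysis for competing phenotypes}

We now consider phenotypes that differ only in their diffusion rates, as in \cite{JLLW}. A \emph{community} consists of distinct rates $D_1,\dots,D_N$, $N\ge1$, and functions $P_1,\dots,P_N$, positive on $(0,L)$, such that
\begin{equation}\label{comm}
\begin{split}
&D_iP_i''-vP_i'+(m-d)P_i=0,\qquad i=1,\dots,N,\\
&m(x)=g\Big(I_0\exp\Big(-k_0x-k_1\sum_{j=1}^N\int_0^xP_j\,dz\Big)\Big),
\end{split}
\end{equation}
with the boundary conditions of \eqref{model} for each $P_i$. We call $m$ the \emph{environment} of the community. It is strictly decreasing, so it satisfies \textbf{H}2, and $m<m_0$ on $(0,L]$. Each member satisfies $\la(D_i;m)=d$, which implies $d>\la_0(m)$. A rare mutant with diffusion rate $D$ grows at the rate $\la(D;m)-d$.

The strongest conclusions hold under the following condition, which in case (a) means $L\ge L_S$.
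\begin{itemize}
\item[\textbf{H}3.] Either $\beta\ge1$, or $d\ge\la_\infty(m_0)$.
\end{itemize}

\subsection{The size of a community}

\begin{proposition}\label{size}
Suppose that \textbf{H}1 holds, and let $m$ be the environment of a community. Then $\la(\cdot\,;m)-d$ has at most three zeros, counted with multiplicity, and at most two if \textbf{H}3 holds. In particular $N\le3$, and $N\le2$ under \textbf{H}3.
\end{proposition}

\begin{proof}
If $\beta<1$ and \textbf{H}3 holds, then $\la_\infty(m)<\la_\infty(m_0)\le d$, and Theorem \ref{sets}(i) applies. The other cases are Theorem \ref{main}.
\end{proof}

Let $\cD=[\underline D,\overline D]\subset(0,\infty)$ be the range of available diffusion rates. A community with rates in $\cD$ is \emph{uninvadable in $\cD$} if $\la(D;m)\le d$ for all $D\in\cD$.

\begin{proposition}\label{structure}
Suppose that \textbf{H}1 holds, and let $m$ be the environment of a community that is uninvadable in $\cD$. Then the set $\{D\in\cD:\la(D;m)=d\}$ has at most two points. If it has two, then the larger one is $\overline D$, and \textbf{H}3 fails.
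\end{proposition}

\begin{proof}
Let $D'<D''$ be two points of this set. Since $\la\le d$ on $[D',D'']$, we have $\partial_D\la(D')\le0$. If equality holds, then $D'$ is a multiple zero of $\la-d$. Otherwise $\la>d$ just to the left of $D'$, and there is another zero in $(0,D')$ because $\la_0(m)<d$. In both cases $(0,D']$ contains at least two zeros, counted with multiplicity.

By Proposition \ref{size}, \textbf{H}3 fails and $D''$ is a simple zero. So $\la-d$ changes sign at $D''$, which is possible only if $D''=\overline D$. This applies to every pair of points of the set, so there is no third point.
\end{proof}

\subsection{Existence of an evolutionarily stable strategy}

We construct an uninvadable community by a fixed point argument, of the kind used for saturated equilibria of population models \cite{HS}. We use the theorem of Fan \cite{Fan} and Glicksberg \cite{Gl}: a set-valued map of a nonempty compact convex subset of a Banach space into itself has a fixed point if its graph is closed and its values are nonempty and convex.

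\begin{theorem}\label{exist}
Suppose that \textbf{H}1 holds and $\la(D;m_0)>d$ for some $D\in\cD$. Then there is a community that is uninvadable in $\cD$. Every such community consists of one phenotype, or of two of which the faster has rate $\overline D$. If \textbf{H}3 holds, it consists of one phenotype, and every other rate in $\cD$ has a negative growth rate in its environment.
\end{theorem}

\begin{proof}
By Proposition \ref{structure}, only the existence needs proof. Let $\phi(D,m)$ be the principal eigenfunction with integral one. For $D\in\cD$ and $0\le m\le g(I_0)$, the eigenvalue is uniformly bounded, and so is $J$ by \eqref{flux}. The relation $D\phi'=v\phi-J$ then bounds $\int_0^L|\phi'|\,dx$, hence $\max\phi$, and hence $\max|\phi'|$. So all these eigenfunctions lie in a compact convex set
\[
\mathcal K=\Big\{u\in C([0,L]):u\ge0,\ \int_0^Lu\,dx=1,\ \operatorname{Lip}u\le C\Big\}.
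\]
Since $g(0)=0$, we can choose $\overline b>0$ such that $\int_0^1g(I_0e^{-k_1\overline b\theta})\,d\theta<d$. For $(u,b)\in\mathcal K\times[0,\overline b]$, put
\[
m_{u,b}(x)=g\Big(I_0\exp\Big(-k_0x-k_1b\int_0^xu\,dz\Big)\Big),\qquad
\Lambda(u,b)=\max_{D\in\cD}\la(D;m_{u,b}).
\]
Let $\mathcal A(u,b)$ be the set of maximizers. It has at most three points by Theorem \ref{main}. With $\Pi$ denoting the projection of $\R$ onto $[0,\overline b]$, define
\[
T(u,b)=\operatorname{conv}\{\phi(D,m_{u,b}):D\in\mathcal A(u,b)\}\times\{\Pi(b+\Lambda(u,b)-d)\}.
\]
The values of $T$ are nonempty and convex. Its graph is closed, because $\la$, $\phi$ and $\Lambda$ are continuous, a limit of maximizers is a maximizer, and the convex combinations have at most three terms. Let $(u,b)$ be a fixed point. Then $u=\sum_i\theta_i\phi(D_i,m_{u,b})$ with distinct $D_i\in\mathcal A(u,b)$, $\theta_i>0$ and $\sum_i\theta_i=1$.

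If $b=0$, then $m_{u,b}=m_0$ and $\Lambda>d$, so $\Pi(b+\Lambda-d)>0$. This is a contradiction. Next, integrating \eqref{flux} and using $J(L)\ge0$, we find $\Lambda\le\int_0^Lm_{u,b}\,\phi(D_i,m_{u,b})\,dx$ for each $i$. If $b=\overline b$, the substitution $\theta=\int_0^xu\,dz$ then gives
\[
\Lambda\le\int_0^Lm_{u,b}\,u\,dx\le\int_0^1g(I_0e^{-k_1\overline b\theta})\,d\theta<d,
\]
so $\Pi(b+\Lambda-d)<\overline b$, again a contradiction. Hence $0<b<\overline b$, and the fixed point equation gives $\Lambda=d$. The functions $P_i=b\theta_i\phi(D_i,m_{u,b})$ form the required community.
\end{proof}

A community of one phenotype $D^*$ with environment $m^*$ is called \emph{evolutionarily singular} if $\partial_D\la(D^*;m^*)=0$; see \cite{Ge}. We call it \emph{globally evolutionarily stable} if $\la(D;m^*)<d$ for all positive $D\ne D^*$.

\begin{corollary}\label{ess}
Suppose that \textbf{H}1 holds. Then the following statements hold:
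\begin{enumerate}
\item[\rm(i)] If $d>\la_\infty(m_0)$ and the persistence window $(D_1,D_2)$ is not empty, then there is a globally evolutionarily stable phenotype $D^*\in(D_1,D_2)$.
\item[\rm(ii)] Under \textbf{H}3, every evolutionarily singular phenotype is globally evolutionarily stable. In particular there are no evolutionary branching points.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Apply Theorem \ref{exist} with $\cD=[D_1,D_2]$. It gives a single phenotype $D^*$ that resists all other rates in $\cD$. For $D\notin(D_1,D_2)$ we have $\la(D;m^*)<\la(D;m_0)\le d$. So these rates cannot invade either, and $D^*$ is not one of them.

(ii) Under \textbf{H}3 we have $\beta\ge1$ or $d>\la_\infty(m^*)$, and Theorem \ref{sets}(iv) applies.
\end{proof}

\begin{remark}
In the regimes treated in \cite{JLLW}, selection drives the diffusion rate to one of its extremes. Corollary \ref{ess} gives an intermediate evolutionarily stable rate in every closed column deeper than $L_S$, for every sinking velocity at which the species can persist at all.
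\end{remark}

\section{Examples and discussions}

\subsection{Three critical diffusion rates}

The following result shows that the bound three in Theorem \ref{main} is attained for every growth law, and that the dividing value $\beta=1$ cannot be lowered.

\begin{proposition}\label{three}
Let $g$, $I_0$ and $k_0$ be as in \textbf{H}1, and let $0\le\beta<1$. For every sufficiently large $L$ there is a nonempty open set of pairs $(v,d)\in(0,\infty)^2$ for which the species persists exactly when
\[
D\in(D_1,D_2)\cup(D_3,\infty),\qquad 0<D_1<D_2<D_3.
\]
\end{proposition}

\begin{proof}
The number $G=\int_0^\infty m_0\,dx$ is finite by \textbf{H}1. We use Lemma \ref{limits}(iii) with $m=m_0$, and write $Y_L(\xi)=Y(L\xi)$ for $0\le\xi\le1$. As $L\to\infty$,
\[
Y_L(\xi)=\int_0^{L\xi}m_0\,dx-\xi\int_0^Lm_0\,dx+\beta v\xi\ \longrightarrow\ Y_*(\xi):=G-(G-\beta v)\xi .
\]
The convergence is bounded and holds in $L^1(0,1)$, uniformly for $v\in[0,G]$. The coefficient $c_1=\int_0^1Y_L(Y_L-v)\,d\xi$ is a polynomial in $v$ of degree at most two, and it converges to
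\[
c_*(v)=\tfrac13(G^2+\beta vG+\beta^2v^2)-\tfrac12v(G+\beta v).
\]
We have $c_*(0)>0$ and $c_*(G)=\frac16G^2(2\beta+1)(\beta-1)<0$. So $c_*$ has exactly one zero $v_*$ in $(0,G)$. For large $L$, $c_1$ also has exactly one zero $v_L\in(0,G)$, it is negative on $(v_L,G]$, and $v_L\to v_*$.

Take $v=v_*$ in $Y_*$ and put $F=Y_*(Y_*-v_*)$. Then $\int_0^1F\,d\xi=0$ and $F'=-(G-\beta v_*)(2Y_*-v_*)$. Evaluating $c_2$ at $v=v_L$ and integrating by parts, we obtain
\[
\lim_{L\to\infty}\frac{c_2}{L}=\int_0^1(2Y_*-v_*)\int_0^\xi F\,d\eta\,d\xi=\frac1{G-\beta v_*}\int_0^1F^2\,d\xi>0.
\]
Thus for all large $L$ we have $c_1=0$ and $c_2>0$ at $v=v_L$. Also $\la_\infty>0$ there, because $\beta v_L\le\beta G<G$.

Fix such an $L$. At $v=v_L$ there is a large $D'$ with $\la(D')>\la_\infty>0$, and these inequalities remain true for $v$ slightly larger than $v_L$. For such $v$ we have $c_1<0$, so there is $D''>D'$ with $\la(D'')<\la_\infty$. Choose $d>0$ with $\la(D'')<d<\la_\infty$. Then $\la_0<d$ by Lemma \ref{limits}(i). So $\la-d$ is negative for small $D$, positive at $D'$, negative at $D''$, and positive for large $D$. These conditions are open in $(v,d)$, and the conclusion follows from Theorem \ref{main}.
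\end{proof}

For example, take a closed bottom and the Monod law $g(I)=\gamma I/(\kappa+I)$. Then $G=(\gamma/k_0)\ln(1+I_0/\kappa)$, and the proof produces sinking velocities close to $v_*=2G/3$.

\begin{remark}
The bound $N\le3$ in Proposition \ref{size} is also attained. Take the data of Proposition \ref{three}, and let $P_1,P_2,P_3$ be the eigenfunctions at $D_1,D_2,D_3$. The light intensity $I(x)$ that they produce is strictly decreasing. Define $\tilde g$ on its range by $\tilde g(I(x))=m_0(x)$. Since $m_0(L)>0$, we can extend $\tilde g$ to a function satisfying \textbf{H}1. Then $(P_1,P_2,P_3)$ is a community for the growth law $\tilde g$.
\end{remark}

\subsection{Growth profiles with an interior peak}

Strong light can inhibit growth, and then the reproduction rate peaks below the surface \cite{DHL}. For such profiles there is no bound on the number of critical rates.

\begin{proposition}\label{peak}
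For any $v,L>0$, $\beta\in[0,\infty]$ and $N\ge1$, there is a smooth function $m$, first strictly increasing and then strictly decreasing on $[0,L]$, such that $\{D>0:\la(D;m)>0\}$ has at least $N$ components.
\end{proposition}

\begin{proof}
After rescaling $x$, $D$ and $m$, we may take $v=1$ and $L=3$. Let $\ell_j=10^{-4j}$, and put
\[
M=\sum_{j=1}^N\frac{11}{\ell_j}\,\mathbf 1_{(1,\,1+\ell_j)},\qquad
\nu(D)=\max\int_1^2\Big[\Big(M-\frac1{4D}\Big)\Psi^2-D\Psi'^2\Big]dx,
\]
where the maximum is over $\Psi\in H_0^1(1,2)$ with $\int_1^2\Psi^2dx=1$. Testing with a sine arch on $(1,1+\ell_j)$ gives
\[
\nu(\ell_j)\ge(11-\tfrac14-\pi^2)/\ell_j>0.
\]
Now let $D=\ell_j/100$. The terms of $M$ with index $i\le j$ add up to at most $12/\ell_j<1/(4D)$. Since $\Psi(x)^2\le(x-1)\int_1^2\Psi'^2dx$, the terms with $i>j$ contribute at most
\[
\frac{11}2\sum_{i>j}\ell_i\int_1^2\Psi'^2dx\le D\int_1^2\Psi'^2dx.
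\]
Hence $\nu(\ell_j/100)<0$. So $\nu$ alternates in sign along the $2N$ rates $\ell_1>\ell_1/100>\ell_2>\dots>\ell_N/100$.

Let $m_K$ equal $M$ on $(1,2)$ and $-K$ elsewhere, and define $\la(D;m_K)$ by \eqref{var}. Then $\la(D;m_K)\ge\nu(D)$. As $K\to\infty$, the maximizers therefore stay bounded in $H^1(0,3)$, and their weak limits vanish outside $(1,2)$. This gives $\la(D;m_K)\to\nu(D)$. Fix $K$ so large that the two quantities have the same sign at the $2N$ rates above.

The function $m_K$ is first nondecreasing and then nonincreasing. So it is the limit in $L^1(0,3)$ of uniformly bounded smooth functions of the required shape. The maximizers in \eqref{var} for these functions are bounded in $H^1(0,3)$, and hence in $L^\infty(0,3)$, so the eigenvalues converge. A sufficiently close approximation keeps the $2N$ signs.
\end{proof}

\subsection{Remaining questions}

Theorem \ref{main} treats one level $d$ at a time. For $\beta\ge1$ this determines the whole shape of $\la(D)$. For $\beta<1$ it determines the shape above the level $\la_\infty$, but it does not exclude several small oscillations at different lower levels. We conjecture that $\la$ has at most two critical points in $D$ under \textbf{H}2.

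We have not shown that the rate $D^*$ in Corollary \ref{ess} is unique, or that a sequence of small mutations converges to it. Both questions depend on how the environment changes with the resident. Finally, the proof of Lemma \ref{key} uses that $D$ and $v$ are constant in depth and in time. It would be interesting to know what remains true in stratified columns, and in the periodic model of \cite{PZ}.

\end{document}
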